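\documentclass[10pt,oneside,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Ell}{\mathcal{L}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\RZ}{\R/\Z}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title[Critical points of O'Hara's knot energies are analytic]{Critical points of O'Hara's knot energies are analytic:\\ A short proof from convexity and shift invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Vorderobermeier's theorem that smooth critical points of O'Hara's knot energy $\E^{\alpha}$, $2<\alpha<3$, plus a multiple of the length are analytic. On arc-length parametrized curves the energy agrees with a convex analytic function of the tangent. By the implicit function theorem, the high Fourier modes of a critical curve and of its parameter shifts are then a single analytic function of finitely many low modes, and analyticity follows. No higher derivatives of the curve are estimated. The argument needs only finite energy, so it also reproves the smoothness theorem of Blatt and Reiter.
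\end{abstract}

\maketitle

\section{Introduction}

A knot can be laid out in space in many ways. Following an idea of Fukuhara \cite{F88}, one may look for a preferred shape by letting the strands repel each other until they reach an equilibrium. One then wants to know whether such equilibria exist and how regular they are.

For a closed curve $\gamma:\RZ\to\R^n$, O'Hara \cite{OH92,OH94} modelled the repulsion by a family of energies that includes
\begin{equation}\label{eq:energy}
\E^\alpha(\gamma)=\iint_{(\RZ)^2}\left(\frac{1}{|\gamma(x)-\gamma(y)|^\alpha}-\frac{1}{\D_\gamma(x,y)^\alpha}\right)|\dot\gamma(x)||\dot\gamma(y)|\dd x\dd y .
\end{equation}
The intrinsic distance $\D_\gamma(x,y)$ is the length of the shorter of the two arcs of $\gamma$ between the parameters $x$ and $y$. We fix $2<\alpha<3$ throughout. In this range every tame knot class contains a minimizer of prescribed length \cite{OH94}. The length constraint leads to the functional $\E^\alpha+\lambda\Ell$, where $\lambda\in\R$ and $\Ell(\gamma)=\int_0^1|\dot\gamma|\dd x$. As in \cite{BR13,V19}, a simple arc-length parametrized curve $\gamma$ of finite energy is a \emph{critical point} of this functional if
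\begin{equation}\label{eq:critical}
\frac{\mathrm{d}}{\mathrm{d}t}\Big|_{t=0}(\E^\alpha+\lambda\Ell)(\gamma+t\eta)=0
\qquad\text{for all }\eta\in H^{\frac{\alpha+1}{2}}(\RZ,\R^n).
\end{equation}
If $\gamma$ is smooth, we will use \eqref{eq:critical} only for smooth $\eta$.

The regularity theory began with the M\"obius energy $\E^2$, for which we refer to Freedman, He and Wang \cite{FHW94}, He \cite{H00}, and Blatt, Reiter and Schikorra \cite{BRS16}. For $2<\alpha<3$, Reiter \cite{R12} proved that critical points are smooth under an initial regularity assumption, and Blatt and Reiter \cite{BR13} weakened this assumption to finite energy. Analyticity was obtained by Blatt and Vorderobermeier \cite{BV19} for $\alpha=2$, and then in our range:

\begin{thm}[Vorderobermeier {\cite[Theor.~1.2]{V19}}]\label{thm:V}
Let $2<\alpha<3$ and $\lambda\in\R$. Every simple arc-length parametrized critical point $\gamma\in C^\infty(\RZ,\R^n)$ of $\E^\alpha+\lambda\Ell$ is analytic.
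\end{thm}

The proof in \cite{V19} splits the gradient into a leading term and two remainders. It bounds all their derivatives by a fractional Leibniz rule and Fa\`a di Bruno's formula, and solves the resulting recursion by the method of majorants. The same scheme was carried over to the integral Menger curvature in \cite{SV21}, and \cite{FSSM25} refers to it for analyticity as well. We know of no other proof of Theorem~\ref{thm:V}.

The purpose of this article is to give a much shorter one. It makes no use of smoothness, so we prove the following statement directly.

\begin{thm}\label{main}
Let $2<\alpha<3$ and $\lambda\in\R$. Let $\gamma:\RZ\to\R^n$ be an injective Lipschitz curve with $|\dot\gamma|=1$ almost everywhere and $\E^\alpha(\gamma)<\infty$. If $\gamma$ satisfies \eqref{eq:critical}, then it is analytic.
\end{thm}

Smooth simple arc-length parametrized curves have finite energy (see Lemma~\ref{lem:tangent}), so Theorem~\ref{main} contains Theorem~\ref{thm:V}. The statement itself is \cite[Corol.~1.3]{V19}, where it is deduced from Theorem~\ref{thm:V}, the smoothness theorem of \cite{BR13} and Blatt's description of the energy space \cite{B12}. We use none of these results, and we do not quote a formula for the first variation. Beyond Fourier series and Hilbert space basics, we rely only on the textbook facts about analytic maps stated in Section~\ref{sec:analytic}.

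Several ingredients come from earlier work. The description of O'Hara's energies as functionals of the unit tangent is due to Blatt, Reiter and Schikorra \cite[Sect.~2]{BRS19}, who treat the scale-invariant case. Up to normalization, our form $V$, seminorm $[\,\cdot\,]$ and function $\varphi$ appear there, and the underlying identity is already used in \cite{BR13}. Analyticity of a knot energy as a functional, together with a Fredholm property of its Hessian, is the usual route to a \L ojasiewicz--Simon inequality; see D\"ohrer and Freches \cite{DF25} for tangent-point energies, and Blatt \cite{B18} for such an inequality for $\E^\alpha$. Our last step is a Lyapunov--Schmidt reduction. Gaining regularity by writing high modes as a function of low modes is an idea of Hale and Raugel \cite{HR03} for evolution equations (see also \cite{LL24}), and deriving analyticity from a symmetry and the implicit function theorem is in the spirit of Angenent's parameter trick \cite{A90}. We claim no novelty for these principles. Our contribution is to apply them to this regularity problem, and to observe that convexity in the tangent and a polynomial penalization make their hypotheses easy to verify.

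\subsubsection*{\textbf{Expos\'e of the present work.}}

Section~\ref{sec:prelim} introduces a Sobolev norm adapted to the energy and recalls the analytic implicit function theorem. In Section~\ref{sec:first} we express the energy and its first variation through the tangent $\tau=\dot\gamma$. In Section~\ref{sec:second} we construct a shift-invariant analytic functional that has $\tau$ as an unconstrained critical point, and we bound its second variation from below. Section~\ref{sec:proof} concludes the proof of Theorem~\ref{main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Fractional Sobolev spaces}

Equip $\Omega:=\RZ\times[-\frac12,\frac12]$ with the measure $\mathrm{d}\mu:=|w|^{-\alpha}\dd x\dd w$. For a function $u$ on $\RZ$ we denote its shifts and its means over arcs by
\[
u_s(x):=u(x+s),\qquad \overline u(x,w):=\int_0^1u(x+rw)\dd r .
\]
For $u,v\in L^2(\RZ,\R^m)$, the covariance over arcs is the following function on $\Omega$:
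\begin{equation}\label{eq:V}
\begin{split}
V(u,v)&:=\overline{\langle u,v\rangle}-\langle\overline u,\overline v\rangle\\
&\phantom{:}=\frac12\iint_{[0,1]^2}\big\langle u(x+rw)-u(x+r'w),\,v(x+rw)-v(x+r'w)\big\rangle\dd r\dd r'.
\end{split}
\end{equation}
We abbreviate $V(u):=V(u,u)\geq0$ and set
\[
[u]^2:=\int_\Omega V(u)\dd\mu,\qquad \|u\|^2:=\|u\|_{L^2}^2+[u]^2 .
\]
Fourier coefficients are $\widehat u(k)=\int_0^1u(x)e^{-2\pi ikx}\dd x$.

\begin{lem}\label{lem:space}
Let $u\in L^2(\RZ,\R^m)$.
\begin{enumerate}
\item[(i)] We have $\|u\|^2=\sum_{k\in\Z}\omega_k|\widehat u(k)|^2$ with weights $\omega_k$ comparable to $(1+|k|)^{\alpha-1}$.
\item[(ii)] If $\|u\|<\infty$, then $u$ is continuous and $\|u\|_\infty\leq C\|u\|$. If moreover $\widehat u(k)=0$ for $|k|\leq K$, then $\|u\|_\infty\leq\varepsilon_K\|u\|$. Here $C$ and $\varepsilon_K$ do not depend on $u$, and $\varepsilon_K\to0$ as $K\to\infty$.
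\item[(iii)] Scalar functions of finite norm satisfy $\|uv\|\leq\|u\|_\infty\|v\|+\|v\|_\infty\|u\|$.
\end{enumerate}
\end{lem}

\begin{proof}
The $k$-th Fourier coefficient of $\overline u(\cdot,w)$ is $\widehat u(k)\int_0^1e^{2\pi ikrw}\dd r$, and $\int_0^1\overline{|u|^2}(x,w)\dd x=\|u\|^2_{L^2}$. Parseval's identity therefore gives the formula in (i) with $\omega_0=1$ and, for $k\neq0$,
\[
\omega_k=1+\int_{-1/2}^{1/2}\Big(1-\frac{\sin^2(\pi kw)}{(\pi kw)^2}\Big)\frac{\mathrm{d}w}{|w|^\alpha}
=1+|k|^{\alpha-1}\int_{-|k|/2}^{|k|/2}\Big(1-\frac{\sin^2(\pi y)}{(\pi y)^2}\Big)\frac{\mathrm{d}y}{|y|^\alpha}.
\]
The last integrand is positive, and it is integrable over $\R$ because $1<\alpha<3$. This proves (i).

Since $\alpha>2$, we have $\sum_k\omega_k^{-1}<\infty$. The Cauchy--Schwarz inequality applied to $\sum_k|\widehat u(k)|$ gives (ii) with $\varepsilon_K^2=\sum_{|k|>K}\omega_k^{-1}$.

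Finally, (iii) follows from the second line of \eqref{eq:V}, Minkowski's inequality, and the pointwise bounds $|uv|\leq\|u\|_\infty|v|$ and
\[
|(uv)(y)-(uv)(y')|\leq\|u\|_\infty|v(y)-v(y')|+\|v\|_\infty|u(y)-u(y')|.\qedhere
\]
\end{proof}

We work in the real Hilbert space
\[
H:=\{u\in L^2(\RZ,\R^n):\|u\|<\infty\}=H^{\frac{\alpha-1}{2}}(\RZ,\R^n)
\]
with the norm $\|\cdot\|$. By (i), trigonometric polynomials are dense in $H$, shifts preserve the norm, and $s\mapsto u_s$ is continuous from $\R$ to $H$ for each $u\in H$. By (ii) and (iii), applied to components, pointwise products are bounded bilinear operations for $\|\cdot\|$.

\subsection{Properties of analytic maps}\label{sec:analytic}

A map $F$ from an open subset of a real Banach space to a Banach space is \emph{analytic} if near each point $u$ it has an expansion $F(u+h)=\sum_{j\geq0}A_j(h,\dots,h)$, where the $A_j$ are bounded $j$-linear maps with $\sum_j\|A_j\|r^j<\infty$ for some $r>0$. Continuous polynomial maps are analytic, and so are compositions and Fr\'echet derivatives of analytic maps. These facts and the next theorem can be found in \cite[Chap.~4]{BT03}.

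\begin{thm}[Analytic implicit function theorem]\label{thm:IFT}
Let $X,Y,Z$ be Banach spaces and let $F$ be an analytic map from a neighbourhood of $(p,q)\in X\times Y$ to $Z$. Suppose that $F(p,q)=0$ and that the partial derivative $D_2F(p,q):Y\to Z$ is an isomorphism. Then, in a neighbourhood of $(p,q)$, the zero set of $F$ is the graph of an analytic map $g$ from a neighbourhood of $p$ in $X$ to $Y$.
\end{thm}

We need one example. If $\psi(z)=\sum_ic_iz^i$ converges for $|z|<1$, then $f\mapsto\psi\circ f$ is an analytic map from the open unit ball of $C(\Omega)$ to $C(\Omega)$. Indeed, for $\|h\|_\infty\leq r<1-\|f\|_\infty$ the binomial theorem gives $\psi\circ(f+h)=\sum_j\frac{1}{j!}(\psi^{(j)}\circ f)h^j$ and $\sum_j\frac1{j!}\|\psi^{(j)}\circ f\|_\infty r^j\leq\sum_i|c_i|(\|f\|_\infty+r)^i<\infty$.

\section{The first variation of \texorpdfstring{$\E^\alpha$}{the energy} in terms of the tangent}\label{sec:first}

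Let $\varphi(z):=(1-z)^{-\alpha/2}-1$. Then $\varphi(0)=0$, and on $[0,1)$ we have $\varphi'\geq\frac\alpha2$ and $\varphi''>0$. We define
\[
\Phi(u):=\int_\Omega\varphi(V(u))\dd\mu\qquad\text{on}\qquad U:=\Big\{u\in H:\max_\Omega V(u)<1\Big\}.
\]
Both $U$ and $\Phi$ are invariant under shifts. As $\varphi$ is increasing and convex and $V$ is a non-negative quadratic form, $\Phi$ is convex. The following quantitative version replaces the usual splitting into a leading term and remainders.

\begin{lem}\label{lem:Phi}
The set $U$ is open and $\Phi:U\to\R$ is analytic. For $u\in U$ and $h\in H$,
\begin{equation}\label{eq:DPhi}
D\Phi(u)h=2\int_\Omega\varphi'(V(u))V(u,h)\dd\mu\qquad\text{and}\qquad D^2\Phi(u)(h,h)\geq\alpha[h]^2 .
\end{equation}
\end{lem}

\begin{proof}
The bilinear map $V$ is bounded from $H\times H$ to $C(\Omega)$ by Lemma~\ref{lem:space}(ii), so $U$ is open. It is also bounded from $H\times H$ to $L^1(\mu)$, since $\int_\Omega|V(u,v)|\dd\mu\leq[u][v]$ by the Cauchy--Schwarz inequality. Write $\varphi(z)=z\psi(z)$, where $\psi$ is a power series converging for $|z|<1$. Then $\Phi(u)$ is the bounded bilinear pairing of $V(u)\in L^1(\mu)$ with $\psi\circ V(u)\in C(\Omega)$. Both depend analytically on $u\in U$, and hence so does $\Phi(u)$.

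For small $t$, the function $V(u+th)=V(u)+2tV(u,h)+t^2V(h)$ takes values in a fixed compact subset of $[0,1)$, and its three coefficients are bounded and $\mu$-integrable. We may thus differentiate twice under the integral sign. This gives the formula for $D\Phi$, and
\[
D^2\Phi(u)(h,h)=\int_\Omega\Big(2\varphi'(V(u))V(h)+4\varphi''(V(u))V(u,h)^2\Big)\dd\mu\geq\alpha\int_\Omega V(h)\dd\mu .\qedhere
\]
\end{proof}

\begin{lem}\label{lem:tangent}
Let $\gamma:\RZ\to\R^n$ be simple and parametrized by arc-length, and let $\tau:=\dot\gamma$. If $\gamma$ is smooth or has finite energy, then $\tau\in U$ and $\E^\alpha(\gamma)=\Phi(\tau)<\infty$.
\end{lem}

\begin{proof}
Let $(x,w)\in\Omega$ with $w\neq0$. Then $\D_\gamma(x,x+w)=|w|$. Since $\gamma$ is simple and $|\tau|=1$,
\begin{equation}\label{eq:chord}
0<\frac{|\gamma(x+w)-\gamma(x)|^2}{w^2}=|\overline\tau|^2=1-V(\tau).
\end{equation}
Substituting $y=x+w$ in \eqref{eq:energy} we find $\E^\alpha(\gamma)=\int_\Omega\varphi(V(\tau))\dd\mu\geq\frac\alpha2[\tau]^2$. So finite energy implies $\tau\in H$, and for smooth $\gamma$ this holds by Lemma~\ref{lem:space}(i). In either case $V(\tau)$ is continuous on the compact set $\Omega$. It vanishes for $w=0$ and is less than $1$ elsewhere by \eqref{eq:chord}. Thus $\tau\in U$.
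\end{proof}

For the rest of the article, $\gamma$ is a critical point as in Theorem~\ref{main} and $\tau=\dot\gamma\in U$. The pointwise projection onto the normal space,
\[
Ph:=h-\langle\tau,h\rangle\tau,
\]
is a bounded linear operator on $H$.

\begin{thm}\label{thm:EL}
There is a vector $a\in\R^n$ such that the functional
\[
G(u):=\Phi(u)-\int_0^1\langle a,u\rangle\dd x,\qquad u\in U,
\]
satisfies $DG(\tau)Ph=0$ for all $h\in H$.
\end{thm}

\begin{proof}
Let $T:=P(C^\infty(\RZ,\R^n))\subset H$, and take $h\in T$ with $\int_0^1h\dd x=0$. Its primitive $\eta(x):=\int_0^xh$ is periodic, lies in $H^{\frac{\alpha+1}{2}}$, and is smooth if $\gamma$ is smooth. Since $\langle\tau,h\rangle=0$, the two curves $\gamma+t\eta$ and $\gamma-t\eta$ have the \emph{same speed}
\[
\rho_t=\sqrt{1+t^2|h|^2}.
\]
They therefore have the same length and the same intrinsic distance. Moreover $\langle\overline\tau,\overline h\rangle=-V(\tau,h)$ by \eqref{eq:V}, so the chords of $\gamma+t\eta$ satisfy
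\[
\frac{|(\gamma+t\eta)(x+w)-(\gamma+t\eta)(x)|^2}{w^2}=|\overline\tau+t\overline h|^2=1-z_t,
\]
where $z_t:=V(\tau)+2tV(\tau,h)-t^2|\overline h|^2$.

By \eqref{eq:critical}, the energies of $\gamma\pm t\eta$ are finite for small $t$, and the symmetric difference quotient of $\E^\alpha+\lambda\Ell$ tends to zero. In this quotient the lengths and the intrinsic distances cancel, which leaves
\[
0=\lim_{t\to0}\int_\Omega\frac{\varphi(z_t)-\varphi(z_{-t})}{2t}\,\rho_t(x)\rho_t(x+w)\dd\mu .
\]
For small $t$ the values of $z_{\pm t}$ lie in a fixed compact subinterval of $(-1,1)$, and $z_t-z_{-t}=4tV(\tau,h)$. By the mean value theorem, the integrand is bounded in absolute value by $C|V(\tau,h)|\in L^1(\mu)$ and converges pointwise to $2\varphi'(V(\tau))V(\tau,h)$. Dominated convergence and \eqref{eq:DPhi} yield $D\Phi(\tau)h=0$.

So the linear form $D\Phi(\tau)|_T$ vanishes on the kernel of the linear map $T\to\R^n$, $h\mapsto\int_0^1h\dd x$, and hence factors through it. In other words, there is an $a\in\R^n$ with $D\Phi(\tau)h=\int_0^1\langle a,h\rangle\dd x$ for all $h\in T$. Thus the bounded linear form $DG(\tau)\circ P$ vanishes on smooth functions, which are dense in $H$.
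\end{proof}

\section{An estimate for the second variation}\label{sec:second}

Theorem~\ref{thm:EL} is the Euler--Lagrange equation of $G$ under the pointwise constraint $|u|=1$. We now remove this constraint while keeping the shift invariance. As a polynomial substitute for $u/|u|$ we take the familiar Newton--Schulz approximation
\[
N(u):=\tfrac12\big(3-|u|^2\big)u ,
\]
and we define
\[
J(u):=G(N(u))+\big\||u|^2-1\big\|^2\qquad\text{on}\qquad W:=N^{-1}(U)\subset H.
\]
The map $N:H\to H$ and the penalty term are continuous polynomials, $N$ commutes with shifts, and $N(\tau)=\tau$. Hence $W$ is an open shift-invariant neighbourhood of $\tau$. The functional $J$ is analytic by Lemma~\ref{lem:Phi}, and
\begin{equation}\label{eq:shift}
J(u_s)=J(u)\qquad\text{for all }u\in W,\ s\in\R .
\end{equation}

\begin{thm}\label{thm:J}
We have $DJ(\tau)=0$, and there are constants $c,C>0$ such that
\begin{equation}\label{eq:garding}
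D^2J(\tau)(h,h)\geq c\|h\|^2-C\|h\|_\infty\|h\|\qquad\text{for all }h\in H.
\end{equation}
\end{thm}

\begin{proof}
Constants in this proof may depend on $\gamma$ but not on $h$. From $|\tau|=1$ we obtain
\begin{align*}
|\tau+th|^2-1&=2t\langle\tau,h\rangle+t^2|h|^2,\\
N(\tau+th)&=\tau+tPh-\tfrac12t^2B(h)-\tfrac12t^3|h|^2h,
\end{align*}
where $B(h):=|h|^2\tau+2\langle\tau,h\rangle h$. Differentiating $J(\tau+th)$ once at $t=0$ gives $DJ(\tau)h=DG(\tau)Ph$, which vanishes by Theorem~\ref{thm:EL}. Differentiating twice and using $D^2G=D^2\Phi$ gives
\[
D^2J(\tau)(h,h)=D^2\Phi(\tau)(Ph,Ph)+8\|\langle\tau,h\rangle\|^2-DG(\tau)B(h).
\]
Each component of $B(h)$ is a sum of products $\tau_ih_jh_k$, and by Lemma~\ref{lem:space}(ii) and (iii)
\[
\|\tau_ih_jh_k\|\leq C\|h_jh_k\|\leq2C\|h\|_\infty\|h\| .
\]
As $DG(\tau)$ is a bounded linear form on $H$, the convexity estimate in \eqref{eq:DPhi} implies
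\[
D^2J(\tau)(h,h)\geq\alpha[Ph]^2+8\|\langle\tau,h\rangle\|^2-C\|h\|_\infty\|h\| .
\]
On the other hand, the decomposition $h=Ph+\langle\tau,h\rangle\tau$ shows that
\[
\|h\|^2=\|h\|_{L^2}^2+[h]^2\leq\|h\|_\infty\|h\|+2[Ph]^2+C\|\langle\tau,h\rangle\|^2 .
\]
The last two inequalities together give \eqref{eq:garding}.
\end{proof}

\section{Proof of the main theorem by reduction to finitely many modes}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{main}]
With $c,C$ from \eqref{eq:garding} and $\varepsilon_K$ from Lemma~\ref{lem:space}(ii), choose $K$ so large that $C\varepsilon_K\leq\frac c2$. Split $H=X\oplus Y$ orthogonally, where $X$ consists of the trigonometric polynomials of degree at most $K$, and $Y$ of those $h\in H$ with $\widehat h(k)=0$ for $|k|\leq K$. Both subspaces are shift-invariant, and
\begin{equation}\label{eq:coercive}
D^2J(\tau)(h,h)\geq\tfrac c2\|h\|^2\qquad\text{for all }h\in Y.
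\end{equation}
Write $\tau=p+q$ with $p\in X$ and $q\in Y$. For $(u,v)\in X\times Y$ with $u+v\in W$ define
\[
F(u,v):=DJ(u+v)|_Y\in Y^* .
\]
This map is analytic, and $F(p,q)=0$ by Theorem~\ref{thm:J}. Its partial derivative $D_2F(p,q)$ sends $h\in Y$ to $D^2J(\tau)(h,\cdot)|_Y$, so it is an isomorphism from $Y$ to $Y^*$ by \eqref{eq:coercive} and the Lax--Milgram lemma. By Theorem~\ref{thm:IFT}, there is an analytic map $g$ such that every zero $(u,v)$ of $F$ near $(p,q)$ satisfies $v=g(u)$.

By \eqref{eq:shift}, every shift $\tau_s=p_s+q_s$ is again a critical point of $J$, so $F(p_s,q_s)=0$. Since $(p_s,q_s)\to(p,q)$ as $s\to0$, there is a $\delta>0$ with
\[
\tau_s=p_s+g(p_s)\qquad\text{for }|s|<\delta .
\]
The map $s\mapsto p_s\in X$ is analytic, because
\[
p_s(x)=\sum_{|k|\leq K}e^{2\pi iks}\,\widehat\tau(k)e^{2\pi ikx}
\]
is a finite sum. Hence $s\mapsto\tau_s$ is analytic from $(-\delta,\delta)$ to $H$. For each $x\in\RZ$, evaluation at $x$ is a bounded linear map on $H$ by Lemma~\ref{lem:space}(ii). It follows that $s\mapsto\tau(x+s)$ is analytic on $(-\delta,\delta)$. So $\dot\gamma=\tau$ is analytic near every point, and therefore $\gamma$ is analytic.
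\end{proof}

\begin{rem}
We used \eqref{eq:critical} only for directions $\eta$ with $\langle\dot\gamma,\dot\eta\rangle=0$. The proof thus applies unchanged to critical points of $\E^\alpha$ on the manifold of arc-length parametrized knots studied in \cite{FSSM25}. It does not cover the M\"obius energy, because Lemma~\ref{lem:space}(ii) fails for $\alpha=2$.
\end{rem}

\end{document}
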